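\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\newtheorem{Theox}{Theorem}
\renewcommand{\theTheox}{\Alph{Theox}}
\theoremstyle{definition}
\newtheorem{Example}[Def]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\otimesL}{\otimes^{\mathbf{L}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\title{Every recollement of finite dimensional algebras is stably stratifying}
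\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recollement of derived categories of finite dimensional algebras need not come from a stratifying ideal, even up to derived equivalence. We prove that it always does once finitely many exceptional objects have been adjoined. The same holds for iterated recollements, which are realised by a chain of stratifying ideals whose strata are the given factors and copies of the ground field. No restriction to bounded derived categories is assumed. When the factors are local, iterated half recollements of bounded derived categories are realised by standardly stratified algebras. For Iwanaga--Gorenstein algebras they are realised by Iwanaga--Gorenstein properly stratified algebras.
\end{abstract}

\section{Introduction}

A finite dimensional algebra can be stratified by ideals, and its derived category can be stratified by recollements. The first kind of stratification defines quasi-hereditary, standardly stratified and properly stratified algebras. The second kind is invariant under derived equivalences. Every stratifying ideal in the sense of Cline, Parshall and Scott \cite{CPS} induces a recollement, called a stratifying recollement. Angeleri H\"ugel, Koenig, Liu and Yang \cite{AKLY2} asked whether all recollements have this form up to equivalence, and showed that they do not.

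For this reason Chen, Cruz and Koenig \cite{CCK} confine themselves to stratifying recollements. They characterise left and right standardly stratified algebras by half recollements of this kind, and they deduce that the two classes agree for Iwanaga--Gorenstein algebras. They name the existence of other recollements as an obstruction to using derived categories in the theory of stratified algebras.

We show that this obstruction disappears after stabilisation. Write $\per R$ for the category of perfect complexes over an algebra $R$ over a field $k$. An object $E$ is \emph{exceptional} if $\rHom(E,E)=k$. An \emph{exceptional extension} is a fully faithful functor $F\colon\per R\to\per R'$ which fits into a semiorthogonal decomposition
\[
\per R'=\langle E_1,\ldots,E_p,\ F(\per R),\ E_{p+1},\ldots,E_r\rangle
\]
with all $E_j$ exceptional.

\begin{Theox}[\bf Stabilisation Theorem \ref{onestep}]
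Let $R$, $B$ and $C$ be finite dimensional algebras. Suppose that $\D(R)$ is a recollement of $\D(B)$ and $\D(C)$, with $j_!\colon\D(C)\to\D(R)$. Then there are a finite dimensional algebra $R'$, a stratifying ideal $R'eR'$ and an exceptional extension $F\colon\per R\to\per R'$ such that:
\begin{enumerate}[label=(\alph*)]
\item $F(j_!C)\cong R'e$, and hence $eR'e\cong C$;
\item $R'/R'eR'$ is obtained from $B$ by one-point extensions and coextensions.
\end{enumerate}
\end{Theox}

The recollement need not restrict to bounded derived categories on either side. So $\per C$ need not be a semiorthogonal component of $\per R$.

The construction can be iterated without changing any factor. A \emph{stratification} of $\D(R)$ with factors $A_1,\ldots,A_m$ is a sequence of recollements of $\D(R_{i-1})$ by $\D(R_i)$ and $\D(A_i)$. Here $R_0=R$ and $R_m=0$, and all algebras are finite dimensional.

\begin{Theox}[\bf Realisation Theorem \ref{chain} and Corollary \ref{standard}]
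For every stratification of $\D(R)$ there is an exceptional extension $\per R\to\per R'$ such that the stratification is induced by a chain of stratifying ideals of $R'$. The strata of the chain are $A_1,\ldots,A_m$, in this order, with copies of $k$ between them.

If the $A_i$ are local, then $R'$ can be chosen
\begin{enumerate}[label=(\alph*)]
\item left standardly stratified, if the lower halves of all the recollements restrict to bounded derived categories;
\item right standardly stratified, if all the upper halves restrict;
\item properly stratified, if all the recollements restrict.
\end{enumerate}
\end{Theox}

Thus, up to exceptional objects, the half recollements of \cite[Theorem B]{CCK} account for all iterated half recollements with local factors. In the Gorenstein case the construction stays within the class of Gorenstein algebras.

\begin{Theox}[\bf Gorenstein Realisation Theorem \ref{gor}]
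Let $R$ be Iwanaga--Gorenstein. Consider a stratification of $\D(R)$ with local factors in which at least one half of each recollement restricts to bounded derived categories. Then the factors are self-injective, and $R'$ can be chosen Iwanaga--Gorenstein and properly stratified.
\end{Theox}

These statements are stable ones. The additional strata cannot be avoided in Theorem B, even for a directed algebra with four simple modules (Example \ref{needed}). We do not determine how many of them are needed. Nor does an exceptional extension that is stratified force $R$ itself to have a stratification; see \cite{Ku}.

The proof starts from the lifting procedure of silting reduction, due to Iyama and Yang \cite{IY}; see also the gluing of silting objects in \cite{LVY}. That procedure realises a recollement by an idempotent of a dg algebra, which may have cohomology in negative degrees. Our contribution is to remove this cohomology while leaving the corner algebra unchanged and keeping the quotient an ordinary algebra. We use gluing of dg categories as in \cite{Or}, and universal extensions as in \cite{DR,HP}. In Theorem C, the passage from half to full recollements adapts arguments of \cite{BK,QH,CK,CCK}. The new assertion there is the existence of $R'$.

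\bigskip

The article is arranged as follows. Section 2 collects what is needed on stratifying ideals, recollements and exceptional extensions. Section 3 describes the basic construction and proves Theorem A. Section 4 iterates it to obtain Theorems B and C. Section 5 gives one example where stabilisation is necessary and one where it is not.

\section{Stratifying ideals, recollements and exceptional extensions}

\paragraph{General conventions}
Algebras are finite dimensional over a field $k$, and $D=\Hom_k(-,k)$. Modules are left modules unless stated otherwise. Morphisms are composed from left to right. So $\Hom(X,Y)$ is a left $\End(X)$-module and a right $\End(Y)$-module, and $\Hom_R(Re,Rf)=eRf$. We write $\D(R)$ for the unbounded derived category of all modules. The bounded derived category is that of finite dimensional modules. A complex \emph{lies in} a set of degrees if its cohomology vanishes in all other degrees.

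A \emph{category} $\T$ is a small pretriangulated dg category over $k$ with idempotent complete homotopy category. It is \emph{proper} if each $\rHom(t,t')$ has finite dimensional total cohomology. An object $X$ is \emph{self-orthogonal} if $\rHom(X,X)$ lies in degree $0$. For such an object, with $C=\End(X)$, we regard $\rHom(X,t)$ and $\rHom(t,X)$ as complexes of left and right $C$-modules. The functor $\rHom(X,-)$ identifies $\thick X$ with $\per C$ \cite{Ke}. If $\thick X=\T$, then $X$ is \emph{tilting}.

The idempotent completion of the dg quotient of $\T$ by $\thick X$ is denoted by $\T/X$, and the quotient functor by $\pi$. There are natural triangles
\begin{equation}\label{quot}
\rHom(t,X)\otimesL_C\rHom(X,t')\longrightarrow\rHom(t,t')\longrightarrow\rHom(\pi t,\pi t')\longrightarrow
\end{equation}
in which the first map is composition; see \cite{Dr}.

\subsection{Stratifying chains}

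An ideal $ReR$ is \emph{stratifying} if multiplication induces an isomorphism $Re\otimesL_{eRe}eR\cong ReR$. Such an ideal is projective as a left $R$-module if and only if $eR$ is projective over $eRe$. Indeed, both conditions are equivalent to $ReR\in\add Re$. The same holds on the right.

Let $1=e_1+\cdots+e_n$ be a sum of orthogonal idempotents and put $J_i=R(e_1+\cdots+e_i)R$. The $J_i$ form a \emph{stratifying chain} if each \emph{layer} $J_i/J_{i-1}$ is a stratifying ideal of $R/J_{i-1}$. The \emph{strata} are the algebras $e_i(R/J_{i-1})e_i$. A layer is called left or right projective if it is so over $R/J_{i-1}$. A layer with stratum $k$ is projective on both sides.

Suppose that all strata are local. Then each $e_i$ is the sum of a primitive idempotent and an idempotent in $J_{i-1}$. After passing to the basic algebra we may therefore assume that the $e_i$ are primitive, without changing the strata. The algebra is then left standardly stratified exactly when all layers are left projective, and similarly on the right \cite[Theorem 3.1]{CCK}. It is properly stratified when both conditions hold. Our numbering of the idempotents is opposite to that in \cite{CCK}.

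\subsection{Recollements and their halves}

Consider a recollement of $\D(R)$ by $\D(B)$ and $\D(C)$, with adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$. The object $X=j_!C$ is perfect and self-orthogonal, with $\End(X)=C$. By \cite{Ne}, the functor $i^*$ induces a triangle equivalence $(\per R)/X\simeq\per B$. So $(\per R)/X$ is proper and has a tilting object with endomorphism algebra $B$.

For a self-orthogonal object $X$ of a proper category $\T$, with $C=\End(X)$, consider the following conditions.
\begin{enumerate}
\item[(L)] $\rHom(X,t)$ is a perfect complex of left $C$-modules for all $t\in\T$.
\item[(R)] $\rHom(t,X)$ is a perfect complex of right $C$-modules for all $t\in\T$.
\end{enumerate}
Condition (L) says that the inclusion of $\thick X$ has a right adjoint. In that case $\pi$ has a fully faithful right adjoint. Condition (R) is the corresponding statement for left adjoints. In particular both conditions are invariant under triangle equivalences.

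The \emph{lower half} of a recollement consists of $i_*,i^!,j^*,j_*$, and the \emph{upper half} of $i^*,i_*,j_!,j^*$. The next lemma is known; compare \cite{AKLY1} and \cite[Section 3.3]{CCK}.

\begin{Lem}\label{half}
The lower half of the recollement restricts to bounded derived categories if and only if $X\in\per R$ satisfies {\rm (L)}. The upper half restricts if and only if $X$ satisfies {\rm (R)}.
\end{Lem}
\begin{proof}
The functors $i_*$ and $j^*$ always restrict, because their left adjoints preserve perfect complexes. Since $i^*R$ generates $\per B$, the functor $i_*$ also reflects finite dimensionality of total cohomology. By the canonical triangles, $i^!$ restricts if $j_*$ does, and $i^*$ restricts if $j_!$ does.

Whether $j_*$ or $j_!$ restricts depends only on $\thick X$. So we may assume that $j_*=\rHom_C(\rHom(X,R),-)$ and $j_!=\rHom(R,X)\otimesL_C-$. Evaluating these functors on the simple $C$-modules proves both claims.
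\end{proof}

\subsection{Exceptional extensions}

\begin{Def}
A full embedding $\T\subset\T^+$ of proper categories is an \emph{elementary extension} if $\T^+$ is generated by $\T$ and an exceptional object $E$ with $\rHom(E,\T)=0$ or $\rHom(\T,E)=0$. It is \emph{representable} if the restrictions of $\rHom(-,E)$ and $\rHom(E,-)$ to $\T$ are representable.

An \emph{exceptional extension} is a finite composite of elementary extensions. It is \emph{representable} if they all are.
\end{Def}

This agrees with the description in the introduction. An elementary extension is determined by the restriction to $\T$ of $\rHom(-,E)$ or of $\rHom(E,-)$, respectively. Every dg module over $\T$ whose values have finite dimensional cohomology occurs: adjoin an object $E$ with these morphism complexes and take perfect modules.

\begin{Lem}\label{rep}
Let $\T\subset\T^+$ be a representable elementary extension. Let $H$ be a left or right dg module over $\T^+$ whose values have finite dimensional cohomology. If $H|_\T$ is representable, then so is $H$.
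\end{Lem}
\begin{proof}
By symmetry assume that $H$ is contravariant, and let $u\in\T$ represent $H|_\T$. The Yoneda lemma gives a map $\rHom(-,u)\to H$ whose cone vanishes on $\T$. The quotient of $\T^+$ by $\T$ is $\per k$. So this cone is a finite sum of shifts of the module $S$ with $S|_\T=0$ and $S(E)=k$.

For $H=\rHom(-,E)$ the cone is $S$ itself, since either $u=0$ or $\rHom(E,u)=0$. Hence $S$ is representable, and the general case follows.
\end{proof}

\begin{Lem}\label{pullback}
Let $X$ be self-orthogonal in a proper category $\T$. Suppose that $\U=\T/X$ is proper, and let $\U\subset\U^+$ be an exceptional extension. Then there is an exceptional extension $\T\subset\T^+$ with an equivalence $\T^+/X\simeq\U^+$ extending the identity of $\U$.

Each of {\rm (L)} and {\rm (R)} holds in $\T^+$ if and only if it holds in $\T$. If both hold and $\U\subset\U^+$ is representable, then $\T\subset\T^+$ is representable.
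\end{Lem}
\begin{proof}
By induction and symmetry, assume that $\U^+$ is elementary with $\rHom(E,\U)=0$. Let $\T^+$ be the elementary extension defined by the module $\rHom(\pi-,E)$, with new object $\tilde E$. Then $\pi$ extends to a functor $\T^+\to\U^+$ that sends $\tilde E$ to $E$.

We have $\rHom(X,\tilde E)=0=\rHom(\tilde E,X)$, which proves the claim on (L) and (R). By (\ref{quot}), the functor $\T^+/X\to\U^+$ is fully faithful on generators. Its image generates, so it is an equivalence. Finally, if $u$ represents $\rHom(-,E)|_\U$ and $\rho$ is right adjoint to $\pi$, then $\rho u$ represents $\rHom(\pi-,E)$.
\end{proof}

\section{Making a recollement stratifying}

This section proves the following result. Theorem A is the case $\T=\per R$ and $X=j_!C$.

\begin{Theo}\label{onestep}
Let $X$ be a self-orthogonal object of a proper category $\T$, with $C=\End(X)$. Suppose that $\T/X$ has a tilting object $T$ with finite dimensional endomorphism algebra $B$. Then there are an algebra $R'$, an idempotent $e\in R'$ and a representable exceptional extension $F\colon\T\to\per R'$ with the following properties.
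\begin{enumerate}[label=(\alph*)]
\item $FX\cong R'e$, and $R'eR'$ is stratifying.
\item $R'/R'eR'$ is obtained from $B$ by one-point extensions and coextensions. The resulting functor $\T/X\to\per(R'/R'eR')\to\per B$ is an equivalence sending $T$ to $B$.
\item $R'eR'$ is left projective if and only if $X\in\T$ satisfies {\rm (L)}. It is right projective if and only if $X\in\T$ satisfies {\rm (R)}.
\end{enumerate}
\end{Theo}

If $B=0$, take $R'=C$. So assume $B\neq0$. For an object $Y$ put
\[
M(Y)=\rHom(X,Y),\qquad N(Y)=\rHom(Y,X).
\]
Call $Y$ a \emph{lift} if $\pi Y$ is tilting and both $M(Y)$ and $N(Y)$ lie in degrees $\leq0$. The proof has three ingredients.
\begin{enumerate}
\item[(1)] The object $T$ has a lift (Subsection \ref{sublift}).
\item[(2)] An exceptional extension shortens $M(Y)$ by one degree and leaves $N(Y)$ unchanged. It replaces $B$ by a triangular matrix algebra (Subsection \ref{submove}).
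\item[(3)] Repeating this step and its dual turns $M(Y)$ and $N(Y)$ into modules without higher $\Tor$. Then $X\oplus Y$ is the required tilting object (Subsection \ref{subproof}).
\end{enumerate}

\subsection{Existence of lifts}\label{sublift}

The following is part of silting reduction \cite[Section 3]{IY}. We include the short argument.

\begin{Lem}\label{lift}
Every object of $\T/X$ is isomorphic to $\pi Y$ for some $Y\in\T$ such that $M(Y)$ and $N(Y)$ lie in degrees $\leq0$.
\end{Lem}
\begin{proof}
The given object is a direct summand of some $\pi Y$. Suppose that the top cohomology of $M(Y)$ is in degree $j>0$. Replace $Y$ by the cone of a map $X^a[-j]\to Y$ that is surjective on $H^jM$. This lowers the top degree and does not change $\pi Y$. After finitely many steps $M(Y)$ lies in degrees $\leq0$.

Treat $N(Y)$ dually, using fibres of maps $Y\to X^a[j]$ with $j>0$. Each such step extends $M(Y)$ by $C^a[j-1]$, so $M(Y)$ stays in degrees $\leq0$.

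Now $N(Y)\otimesL_CM(Y)$ lies in degrees $\leq 0$. By (\ref{quot}), the map $\End(Y)\to\End(\pi Y)$ is a surjection of finite dimensional algebras. Idempotents lift along it, so a direct summand of $Y$ has the required properties.
\end{proof}

\subsection{Shortening a lift}\label{submove}

\begin{Prop}\label{move}
Let $Y$ be a lift, and let $B=\End(\pi Y)$ have finite dimension $b\geq1$. Let $s\geq1$ and suppose that there is a triangle
\[
P\longrightarrow M(Y)\longrightarrow L[s]\longrightarrow
\]
in $\D(C)$. Here $L$ is a finite dimensional module, and $P$ is a complex of finitely generated projective modules with terms in degrees $1-s,\ldots,0$. Then there are a representable exceptional extension $\T\subset\T^+$ and a lift $Y^+\in\T^+$ such that:
\begin{enumerate}[label=(\alph*)]
\item $N(Y^+)\cong N(Y)$ and $M(Y^+)\cong L\oplus P\oplus L^{b-1}[s-1]$.
\item $B^+=\End(\pi Y^+)$ is a finite dimensional triangular matrix algebra with diagonal entries $k,\ldots,k,B$.
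\item The functor $\T/X\to\T^+/X\simeq\per B^+\to\per B$ is an equivalence sending $\pi Y$ to $B$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{The extension.} Let $X_P\in\thick X$ correspond to $P$. Since $\Hom(X_P,Y)=\Hom_{\D(C)}(P,M(Y))$, the given triangle comes from a triangle
\[
X_P\longrightarrow Y\stackrel{\gamma}{\longrightarrow}G[s]\longrightarrow
\]
in $\T$. So $M(G)\cong L$, and $\pi\gamma$ is an isomorphism.

Adjoin objects $E_1,\ldots,E_s$ to $\T$, with morphism complexes
\[
\rHom(t,E_1)=\rHom(t,G)\quad(t\in\T),\qquad \rHom(E_j,E_j)=k,\qquad \rHom(E_j,E_{j+1})=k.
\]
All other new morphism complexes are zero. In particular the composites $t\to E_1\to E_2$ and $E_j\to E_{j+1}\to E_{j+2}$ vanish. Let $\T^+$ be the category generated by these objects and $\T$.

Adjoining the $E_j$ in turn gives $s$ elementary extensions. The first is representable by construction. For $j\geq2$, the module $\rHom(-,E_j)$ vanishes on $\T$ and on $E_1,\ldots,E_{j-2}$. So the $j$-th extension is representable by Lemma \ref{rep} and induction.

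Let $Z$ be the complex $E_1\to E_2\to\cdots\to E_s$ with $E_s$ in degree $0$. For $t\in\T$ the definitions give
\begin{equation}\label{Z1}
\rHom(Z,t)=0,\qquad \rHom(t,Z)=\rHom(t,G)[s-1],
\end{equation}
\begin{equation}\label{Z2}
\rHom(E_j,Z)=\begin{cases}k&j=s,\\0&j<s,\end{cases}
\qquad
\rHom(Z,E_j)=\begin{cases}k[1-s]&j=1,\\0&j>1.\end{cases}
\end{equation}
The second identification in (\ref{Z1}) is induced by the projection $Z\to E_1[s-1]$, and this projection spans $\rHom(Z,E_1)$.

\medskip
\emph{The new lift.} Put $V=\Hom(Y,Z[1])=\Hom(Y,G[s])$. The triangle (\ref{quot}) for $Y$ and $G$ reads
\begin{equation}\label{YG}
N(Y)\otimesL_CL\longrightarrow\rHom(Y,G)\longrightarrow B[-s]\longrightarrow.
\end{equation}
Its first term lies in degrees $\leq0$, and $s\geq1$. Hence $\pi$ induces an isomorphism $V\cong B$, which sends $\gamma$ to $1$. Form the universal extension
\begin{equation}\label{univ}
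Z\otimes DV\longrightarrow Y'\longrightarrow Y\longrightarrow Z\otimes DV[1],
\end{equation}
and put $Y^+=E_1\oplus\cdots\oplus E_s\oplus Y'$.

\medskip
\emph{Proof of (a).} We have $N(E_j)=0$ for all $j$. So (\ref{univ}) gives $N(Y^+)\cong N(Y)$. Moreover $M(E_1)=L$, and $M(E_j)=0$ for $j>1$.

Choose a basis of $V$ that starts with $\gamma$. By (\ref{Z1}) and (\ref{univ}), $M(Y')$ is the fibre of a map $M(Y)\to L^b[s]$ whose first component has fibre $P$. By the octahedral axiom, $M(Y')$ is the fibre of a map $P\to L^{b-1}[s]$. This map is zero, because $P$ is a bounded complex of projective modules with no term in degree $-s$. Therefore $M(Y')\cong P\oplus L^{b-1}[s-1]$.

\medskip
\emph{Proof of (b).} Since $N(E_j)=0$, the triangle (\ref{quot}) gives $\rHom(\pi E_j,\pi t)=\rHom(E_j,t)$ for every $t\in\T^+$. So the morphisms between the $E_j$ do not change in the quotient. By (\ref{Z2}) and (\ref{univ}),
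\[
\rHom(\pi E_j,\pi Y')=\begin{cases}DV&j=s,\\0&j<s.\end{cases}
\]

We claim that $\rHom(\pi Y',\pi E_j)=0$ for all $j$. For $j>1$ both $M(E_j)$ and $\rHom(Y',E_j)$ vanish, so the claim follows from (\ref{quot}). For $j=1$, the triangle (\ref{quot}) for $Y$ and $E_1$ is (\ref{YG}). Thus $\rHom(\pi Y,\pi E_1)=B[-s]$. Applying $\rHom(\pi-,\pi E_1)$ to (\ref{univ}) gives a triangle
\[
V[-s]\longrightarrow B[-s]\longrightarrow\rHom(\pi Y',\pi E_1)\longrightarrow.
\]
Its first map is the isomorphism $V\cong B$ found above, which proves the claim.

The claim implies $\rHom(\pi Y',\pi Z)=0$. We also have $\rHom(\pi Z,\pi Y)=\rHom(Z,Y)=0$. Hence
\[
\rHom(\pi Y',\pi Y')\cong\rHom(\pi Y',\pi Y)\cong\rHom(\pi Y,\pi Y)=B,
\]
and $\End(\pi Y')\cong B$ as algebras. So $\pi Y^+$ is self-orthogonal, and its endomorphism algebra has the stated form. It generates $\T^+/X$ by (\ref{univ}). Together with (a), this shows that $Y^+$ is a lift.

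\medskip
\emph{Proof of (c).} The functor $\per B^+\to\per B$ is the quotient by $\pi E_1\oplus\cdots\oplus\pi E_s$. There are no morphisms from these objects to $\T/X$. So the functor is fully faithful on $\T/X$, by (\ref{quot}). It identifies $\pi Y$ with $\pi Y'$, and the image of $\pi Y'$ is $B$.
\end{proof}

\begin{Koro}\label{iterate}
Let $Y$ be a lift with $\End(\pi Y)$ finite dimensional and non-zero. Let $W$ be a finite dimensional right $C$-module such that $W\otimesL_CM(Y)$ has bounded cohomology. Finitely many applications of Proposition \ref{move} give a lift $Y^+$ such that $N(Y^+)\cong N(Y)$, the complex $M(Y^+)$ is a module, and $\Tor^C_{>0}(W,M(Y^+))=0$.
\end{Koro}
\begin{proof}
We may assume that $C$ is a direct summand of $W$. Choose $s\geq0$ such that $W\otimesL_CM(Y)$ lies in degrees $-s,\ldots,0$. Then so does $M(Y)$. If $s=0$, there is nothing to prove.

Let $s\geq1$. Choose a resolution $Q$ of $M(Y)$ by finitely generated projective modules in degrees $\leq0$. Let $P\subset Q$ consist of the terms in degrees $>-s$, and let $L$ be the cokernel of $Q^{-s-1}\to Q^{-s}$. This gives a triangle as in Proposition \ref{move}. For $i>0$ we have
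\[
\Tor^C_i(W,L)=H^{-s-i}(W\otimes_CQ)=0.
\]
By part (a) of that proposition, $W\otimesL_CM(Y^+)$ lies in degrees $1-s,\ldots,0$. The result follows by induction on $s$.
\end{proof}

Passing to opposite categories gives dual versions of both statements, with $M$ and $N$ interchanged.

\subsection{Construction of the stratifying ideal}\label{subproof}

\begin{proof}[Proof of Theorem \ref{onestep}]
Choose a lift of $T$ by Lemma \ref{lift}. Apply Corollary \ref{iterate} with $W=C/\rad C$ if (L) holds, and with $W=0$ otherwise. We obtain a lift $Y_1$ for which $M=M(Y_1)$ is a module. If (L) holds, then $M$ is projective. The complex $N(Y_1)$ is that of the original lift, so it is perfect if (R) holds.

The second and third terms of (\ref{quot}) for $t=t'=Y_1$ have bounded cohomology. Hence so does $N(Y_1)\otimesL_CM$. We may therefore apply the dual of Corollary \ref{iterate}, with $W=M\oplus C/\rad C$ if (R) holds and with $W=M$ otherwise.

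The outcome is a representable exceptional extension $\T\subset\T^+$ and a lift $Y\in\T^+$ with the following properties:
\begin{itemize}
\item $M(Y)\cong M$ and $N=N(Y)$ are modules, and $\Tor^C_{>0}(N,M)=0$;
\item $M$ is projective if (L) holds, and $N$ is projective if (R) holds.
\end{itemize}
Put $B^+=\End(\pi Y)$. By (\ref{quot}), the complex $\rHom(Y,Y)$ is an extension of $B^+$ by $N\otimes_CM$, so it lies in degree $0$. Thus $X\oplus Y$ is self-orthogonal. It generates $\T^+$, because $\pi Y$ generates $\T^+/X$.

Let $R'=\End(X\oplus Y)$, let $e$ be the projection onto $X$, and let $F$ be the composite $\T\subset\T^+\simeq\per R'$. For $t=t'=X\oplus Y$ the triangle (\ref{quot}) is
\[
R'e\otimesL_{eR'e}eR'\longrightarrow R'\longrightarrow B^+\longrightarrow.
\]
All three terms lie in degree $0$. So $R'eR'$ is stratifying and $R'/R'eR'\cong B^+$. This proves (a). Part (b) follows from Proposition \ref{move}(b) and (c) and their duals.

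Finally, $eR'\cong C\oplus M$. So $R'eR'$ is left projective if (L) holds. Conversely, if $eR'$ is projective over $C$, then $\rHom(X,t)$ is perfect for all $t\in\T^+$, and in particular for all $t\in\T$. The argument on the right is the same. This proves (c).
\end{proof}

\section{Stratified algebras and Gorenstein algebras}

A \emph{stratification} of a proper category $\T=\T_0$ consists of self-orthogonal objects $X_i\in\T_{i-1}$, for $1\leq i\leq m$, such that each $\T_i=\T_{i-1}/X_i$ is proper and $\T_m=0$. Its \emph{factors} are the algebras $A_i=\End(X_i)$. By Subsection 2.2, a stratification of $\D(R)$ gives one of $\per R$ with the same factors.

\begin{Theo}\label{chain}
For every stratification of a proper category $\T$ there are an algebra $R'$, a stratifying chain given by idempotents $e_1,\ldots,e_n$ of $R'$, and indices $1=n_1<\cdots<n_m=n$ with the following properties. Put $R'_i=R'/J_{n_i-1}$.
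\begin{enumerate}[label=(\alph*)]
\item The stratum at $n_i$ is $A_i$. All other strata are $k$.
\item There are exceptional extensions $F_i\colon\T_{i-1}\to\per R'_i$ which commute with the quotient functors and satisfy $F_iX_i\cong R'_ie_{n_i}$.
\item The layer at $n_i$ is left projective if and only if $X_i$ satisfies {\rm (L)}. It is right projective if and only if $X_i$ satisfies {\rm (R)}.
\item If every $X_i$ satisfies both conditions, then $F_1$ is representable.
\end{enumerate}
\end{Theo}

Part (b) is the precise meaning of the word ``induced'' in Theorem B.

\begin{proof}
We use induction on $m$. For $m=1$ take $R'=A_1$. Let $m>1$, and let $R''$ and $\T_1\subset\per R''$ be provided by the induction hypothesis. Lemma \ref{pullback} gives an exceptional extension $\T\subset\T'$ with $\T'/X_1\simeq\per R''$. Apply Theorem \ref{onestep} to $\T'$, the object $X_1$ and the tilting object $R''$. This yields $R'$ and $e_1=e$. Let $F_1$ be the composite $\T\subset\T'\to\per R'$.

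The algebra $R'/R'e_1R'$ arises from $R''$ by one-point extensions and coextensions. The new vertex of such an extension generates a stratifying ideal with stratum $k$. So there is a chain of stratifying ideals of $R'$, with strata $A_1,k,\ldots,k$, whose last quotient is $R''$. Continue it by the preimage of the chain of $R''$, and lift all idempotents to orthogonal idempotents of $R'$. This proves (a).

By Theorem \ref{onestep}(b), the functor $\T'/X_1\to\per R''$ is an equivalence that preserves the tilting object $R''$. Together with the induction hypothesis this proves (b). Parts (c) and (d) follow from Theorem \ref{onestep}, Lemma \ref{pullback} and the induction hypothesis.
\end{proof}

\begin{Koro}\label{standard}
Consider a stratification of $\D(R)$ with local factors, and let $R'$ be as in Theorem \ref{chain}, taken basic. With respect to its chain, $R'$ is left standardly stratified if and only if the lower halves of all the recollements restrict to bounded derived categories. It is right standardly stratified if and only if all the upper halves restrict. It is properly stratified if and only if all the recollements restrict.
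\end{Koro}
\begin{proof}
All strata of $R'$ are local, and layers with stratum $k$ are projective on both sides. Now use Theorem \ref{chain}(c), Lemma \ref{half} and Subsection 2.1.
\end{proof}

\subsection{Gorensteinness and exceptional extensions}

A proper category is called \emph{Gorenstein} if the modules $D\rHom(t,-)$ and $D\rHom(-,t)$ are representable for every object $t$. We denote the representing objects by $\nu t$ and $\nu^{-1}t$. The category $\per R$ is Gorenstein exactly when $DR$ has finite projective dimension on both sides, that is, when $R$ is Iwanaga--Gorenstein.

\begin{Theo}\label{gor}
Let $R$ be Iwanaga--Gorenstein, and consider a stratification of $\D(R)$ with local factors. Suppose that at least one half of each recollement restricts to bounded derived categories. Then all the recollements restrict and all factors are self-injective. The algebra $R'$ of Theorem \ref{chain}, taken basic, is Iwanaga--Gorenstein and properly stratified.
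\end{Theo}

The proof needs two facts. Gorensteinness descends along the stratification, and it ascends along representable extensions. Both are variants of arguments of Bondal and Kapranov \cite{BK}. The first is also close to results in \cite{QH,CK} and \cite[Section 4]{CCK}.

\begin{Lem}\label{down}
Let $\T$ be Gorenstein, and let $X$ be self-orthogonal with local endomorphism algebra $C$. If $X$ satisfies one of {\rm (L)} and {\rm (R)}, then it satisfies both. Moreover $C$ is self-injective and $\T/X$ is Gorenstein.
\end{Lem}
\begin{proof}
By symmetry assume (L). Then $D\rHom(t,X)\cong\rHom(X,\nu t)$ is perfect over $C$ for every $t$. Taking $t=X$ shows that $DC$ has finite projective dimension. Since $C$ is local, $DC$ is projective, so $C$ is self-injective. Duals of perfect complexes over $C$ are therefore perfect, and (R) follows.

Now $\pi$ has fully faithful left and right adjoints $\lambda$ and $\rho$. In particular $\T/X$ is proper. For $u,u'\in\T/X$ we have
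\[
D\rHom(u,u')\cong D\rHom(\lambda u,\lambda u')\cong\rHom(\lambda u',\nu\lambda u)\cong\rHom(u',\pi\nu\lambda u).
\]
Dually, $D\rHom(-,u)$ is represented by $\pi\nu^{-1}\rho u$.
\end{proof}

\begin{Lem}\label{up}
A representable exceptional extension of a Gorenstein category is Gorenstein.
\end{Lem}
\begin{proof}
We may assume that $\T\subset\T^+$ is elementary, with new object $E$. Let $t$ be $E$ or an object of $\T$. The restriction of $\rHom(t,-)$ to $\T$ is representable. Since $\T$ is Gorenstein, so is the restriction of $D\rHom(t,-)$. By Lemma \ref{rep}, the module $D\rHom(t,-)$ is representable on $\T^+$.

The objects $t$ with this property form a thick subcategory, which is therefore all of $\T^+$. The same argument applies to $D\rHom(-,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gor}]
By Lemma \ref{half}, each $X_i$ satisfies (L) or (R). Lemma \ref{down} and induction show that every $\T_i$ is Gorenstein, every $A_i$ is self-injective, and every $X_i$ satisfies both conditions. So all the recollements restrict, and $R'$ is properly stratified by Corollary \ref{standard}. The extension $\per R\to\per R'$ is representable by Theorem \ref{chain}(d). Hence $R'$ is Iwanaga--Gorenstein by Lemma \ref{up}.
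\end{proof}

\section{Examples}

The first example shows that the strata $k$ cannot be omitted from Theorem B. It also displays the smallest non-trivial case of Proposition \ref{move}.

\begin{Example}\label{needed}
Let $R$ be the algebra with radical square zero whose quiver has arrows $1\to2\to3\to4$ and $1\to4$. Put $P_i=Re_i$, so that $\Hom(P_i,P_j)$ is spanned by the non-zero paths from $i$ to $j$. Let $X=P_1$, and let $Y$ be the complex $P_2\to P_3\to P_4$ with $P_4$ in degree $0$. Then
\[
\rHom(P_2,Y)=0=\rHom(P_3,Y),\qquad \rHom(P_4,Y)=k.
\]
So $Y$ is exceptional. Moreover
\[
\rHom(Y,X)=0,\qquad\rHom(X,Y)=k\oplus k[2].
\]
Divide successively by the images of $X$, $Y$, $P_2$ and $P_3$. The non-zero quotients are the perfect categories of $R/Re_1R$, of the path algebra of $2\to3$, and of $k$. We obtain a stratification of $\D(R)$ with four factors $k$.

Suppose that it is induced by a stratifying chain of a basic algebra derived equivalent to $R$. After a shift, $X$ is projective over that algebra. There is also a projective module $Q$ with $\thick(X\oplus Q)=\thick(X\oplus Y)$ and $\pi Q$ exceptional. Let $Q_0$ be the fibre of the universal map $Q\to X\otimes D\Hom(Q,X)$.

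Since $\rHom(Q_0,X)=0$, the object $Q_0$ belongs to $\thick Y$. It is exceptional by (\ref{quot}), and so it is a shift of $Y$. But $\rHom(X,Q_0)$ lies in degrees $0$ and $1$, whereas $\rHom(X,Y)$ has cohomology in two degrees that differ by $2$. This is a contradiction.

Now apply Proposition \ref{move} to the category $\thick(X\oplus Y)$, with $s=2$ and $P=L=B=k$. It adjoins $E_1$ and $E_2$, and it replaces $Y$ by an object $Y'$ with $M(Y')=k$. The endomorphism algebra of $X\oplus E_1\oplus E_2\oplus Y'$ is $R$. In the resulting chain the two new strata lie between those of $X$ and $Y$.
\end{Example}

For symmetric algebras, on the other hand, Theorem A holds without any extension.

\begin{Example}
Let $R$ be symmetric, let $X=j_!C$ for a recollement of $\D(R)$ by $\D(B)$ and $\D(C)$, and let $Y$ be a lift of $B$. Then $N(Y)\cong DM(Y)$. Both complexes lie in degrees $\leq0$, so both are modules. By (\ref{quot}), the self-dual complex $\rHom(Y,Y)$ lies in degrees $\leq0$, and hence in degree $0$. Thus $X\oplus Y$ is tilting.

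The same triangle shows that $N(Y)\otimesL_CM(Y)$ lies in degree $0$. So $R$ is derived equivalent to an algebra $R'$ with a stratifying ideal $R'eR'$ such that $R'e$ corresponds to $X$ and $R'/R'eR'\cong B$.
\end{Example}

{\footnotesize
\begin{thebibliography}{AKLY2}

\bibitem[AKLY1]{AKLY1} L. Angeleri H\"ugel, S. Koenig, Q. Liu and D. Yang, Ladders and simplicity of derived module categories, \emph{J. Algebra} 472 (2017), 15--66.

\bibitem[AKLY2]{AKLY2} L. Angeleri H\"ugel, S. Koenig, Q. Liu and D. Yang, Recollements and stratifying ideals, \emph{J. Algebra} 484 (2017), 47--65.

\bibitem[BK]{BK} A. I. Bondal and M. M. Kapranov, Representable functors, Serre functors, and mutations, \emph{Math. USSR-Izv.} 35 (1990), 519--541.

\bibitem[CCK]{CCK} Y. Chen, T. Cruz and S. Koenig, Stratified algebras, stratifying recollements and Iwanaga--Gorenstein algebras, arXiv preprint, November 2026.

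\bibitem[CK]{CK} Y. Chen and S. Koenig, Recollements of self-injective algebras, and classification of self-injective diagram algebras, \emph{Math. Z.} 287 (2017), 1009--1027.

\bibitem[CPS]{CPS} E. Cline, B. Parshall and L. Scott, Stratifying endomorphism algebras, \emph{Mem. Amer. Math. Soc.} 124 (1996), no. 591.

\bibitem[DR]{DR} V. Dlab and C. M. Ringel, The module theoretical approach to quasi-hereditary algebras, in: \emph{Representations of algebras and related topics}, London Math. Soc. Lecture Note Ser. 168 (1992), 200--224.

\bibitem[Dri]{Dr} V. Drinfeld, DG quotients of DG categories, \emph{J. Algebra} 272 (2004), 643--691.

\bibitem[HP]{HP} L. Hille and M. Perling, Tilting bundles on rational surfaces and quasi-hereditary algebras, \emph{Ann. Inst. Fourier} 64 (2014), 625--644.

\bibitem[IY]{IY} O. Iyama and D. Yang, Silting reduction and Calabi--Yau reduction of triangulated categories, \emph{Trans. Amer. Math. Soc.} 370 (2018), 7861--7898.

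\bibitem[Ke]{Ke} B. Keller, Deriving DG categories, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 63--102.

\bibitem[Ku]{Ku} A. Kuznetsov, A simple counterexample to the Jordan--H\"older property for derived categories, arXiv:1304.0903.

\bibitem[LVY]{LVY} Q. Liu, J. Vit\'oria and D. Yang, Gluing silting objects, \emph{Nagoya Math. J.} 216 (2014), 117--151.

\bibitem[Ne]{Ne} A. Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, \emph{Ann. Sci. \'Ecole Norm. Sup.} 25 (1992), 547--566.

\bibitem[Or]{Or} D. Orlov, Smooth and proper noncommutative schemes and gluing of DG categories, \emph{Adv. Math.} 302 (2016), 59--105.

\bibitem[QH]{QH} Y. Qin and Y. Han, Reducing homological conjectures by $n$-recollements, \emph{Algebr. Represent. Theory} 19 (2016), 377--395.

\end{thebibliography}
}

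\end{document}
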